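\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathcal C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf A short proof of the dynamical $r$-matrix description of
moduli spaces of flat connections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X.~Xu showed that fixing the gauge at two punctures turns the Atiyah--Bott
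structure on the moduli space of flat connections into a Fock--Rosly bracket
whose $r$-matrix solves a generalized classical dynamical Yang--Baxter equation.
We give a short direct proof, for every Lie group with an invariant metric and
every cross-section. The Yang--Baxter equation comes from an identity for the
sign function by a change of frame, and the Atiyah--Bott form comes from Stokes'
theorem on a disc.
\end{abstract}

\section{Introduction}

In the classical dynamical Yang--Baxter equation (CDYBE), studied by Felder
\cite{Felder} and by Etingof and Varchenko \cite{EV}, an $r$-matrix depends on a
parameter in the dual of a Lie subalgebra. Liu and P.~Xu \cite{LiuXu} allowed the
parameter to range over any Poisson manifold $U$. A solution of their generalized
CDYBE is a triple $(\pi_U,\theta,r)$, made of the Poisson tensor, a coupling
$\theta\in\Gamma(TU\otimes\g)$ and a function $r:U\to\wedge^2\g$.

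The moduli space of flat $G$-connections on a surface of genus $g$ with $n$
punctures carries the symplectic form of Atiyah and Bott \cite{AB,Gold}. Fock and
Rosly \cite{FR} obtained it by reduction from a bracket on $G^{n+2g}$ built from
a constant $r$-matrix. If only the symmetric part of that $r$-matrix is kept, the
bracket becomes the quasi-Poisson structure of Alekseev, Kosmann-Schwarzbach and
Meinrenken \cite{AKM}; see \cite{Mouquin}.

Dynamical $r$-matrices enter when the gauge is fixed. Meusburger and Sch\"onfeld
\cite{MS} found this for $G=\mathrm{ISO}(2,1)$, and the general statement is the
main theorem of X.~Xu \cite[Theorem 3.4]{Xu}: any cross-section for the holonomies
around two punctures determines a solution of the generalized CDYBE, and the
Atiyah--Bott bracket is the Fock--Rosly bracket of this solution. The proof in
\cite{Xu} uses the fusion theory of \cite{AKM}, a comparison of the fusion product
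with the Fock--Rosly bivector, and a bigraded computation of Schouten brackets.
For the link with the Atiyah--Bott form it quotes \cite{AKM}, where this is
deduced from an equivalence with the quasi-Hamiltonian spaces of \cite{AMM}.
Recently \'Alvarez \cite{Alvarez} derived the Jacobi identity of the coupled
bracket from fibred products of Dirac structures, taking the dynamical $r$-matrix
and its relation to the moduli space from \cite{Xu}.

In this paper we prove the whole theorem (Theorem \ref{main}) without fusion,
moment map theory, Schouten calculus or Dirac structures. We write the
Fock--Rosly bivector in two families of vector fields and compute its Jacobiator
in both with the same formula. In the first family its coefficients are the signs
$\eps_{ij}=\mathrm{sgn}(j-i)$, and the computation reduces to
\begin{equation}\label{signs}
\eps_{ik}\eps_{jk}+\eps_{ji}\eps_{ki}+\eps_{kj}\eps_{ij}=1
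\qquad\text{unless } i=j=k.
\end{equation}
In the second family its coefficients are $(\pi_U,\theta,r)$, and the result is
the generalized CDYBE. To recognize the Atiyah--Bott form, we write down the
closed $1$-form dual to each covector; the same signs then appear as a boundary
integral on a disc. From the theory of the moduli space we use only the standard
cohomological description of its smooth points and tangent spaces, in terms of
which the Atiyah--Bott form is defined.

What we offer is a shorter route, and its ingredients have precedents. Lemma
\ref{frame} and the identity \eqref{signs} are folklore. The relation between the
CDYBE and brackets on $U\times G$ is found in \cite{BFP,PXu,EE} and
\cite[Theorem 2.8]{Xu}. The decomposition \eqref{triple} and the projection
argument for Theorem \ref{main}(b) are those of \cite{Xu}. The statement of
Proposition \ref{quasi} is known from \cite{AKM}, and the expression of the
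bivector by signs from \cite{FR}. Proposition \ref{stokes} is a version of
\cite[Proposition 5]{FR}, which is proved there by intersecting curves, as in
\cite{Gold86}; see also \cite{MT,LBS}. Stokes' theorem on a cut surface is the
method of Riemann's bilinear relations, and was applied to the Atiyah--Bott form
in \cite{AM}.

Section 2 gives the formula for the Jacobiator and deduces the generalized CDYBE
on a cross-section. Section 3 treats the Fock--Rosly bivector and the
Atiyah--Bott form, and ends with the main theorem and an example.

\section{Generalized dynamical Yang--Baxter equations and the Jacobi identity}

Let $G$ be a Lie group and $\{e_a\}$ a basis of its Lie algebra $\g$, with
$[e_a,e_b]=C_{ab}^ce_c$. Repeated upper and lower indices are summed. Multivectors
are skew tensors, with $X\wedge Y=X\otimes Y-Y\otimes X$. On a $G$-manifold we put
$\rho(\xi)_x=\frac{d}{dt}\big|_{t=0}\exp(-t\xi)\cdot x$, and we apply $\rho$ to
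every $\g$-factor of a tensor. A bivector $\pi$ has the bracket
$\{f_1,f_2\}=\pi(df_1,df_2)$ and the Jacobiator
\[
\Jac(\pi)(df_1,df_2,df_3)=\sum_{\mathrm{cyc}}\{f_1,\{f_2,f_3\}\}.
\]

\begin{defi}[\cite{LiuXu}, {\cite[Definition 2.1]{Xu}}]\label{def}
Let $\pi_U$ be a bivector on a manifold $U$, let
$\theta=X^a\otimes e_a\in\Gamma(TU\otimes\g)$ and
$r=r^{ab}e_a\otimes e_b:U\to\wedge^2\g$. Write $\hat\theta=X^a\wedge e_a$ and
$\theta_\varphi=(X^a\varphi)e_a$. The triple $(\pi_U,\theta,r)$ is a
\emph{generalized dynamical $r$-matrix} with respect to $\Omega\in(\wedge^3\g)^\g$
if $\pi_U$ is Poisson and, for all $\varphi,\psi\in C^\infty(U)$,
\begin{align}
\{\varphi,\theta_\psi\}-\{\psi,\theta_\varphi\}-\theta_{\{\varphi,\psi\}}
 +[\theta_\varphi,\theta_\psi]&=0,\label{morphism}\\
\{\varphi,r\}+([X^b,X^c]\varphi)\,e_b\otimes e_c+\ad_{\theta_\varphi}r&=0,
 \label{coupling}\\
\sum_{\mathrm{cyc}(a,b,c)}\big(-X^ar^{bc}+r^{ad}r^{bd'}C_{dd'}^c\big)
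 &=\Omega^{abc}.\label{cdybe}
\end{align}
\end{defi}

Equation \eqref{morphism} says that $\theta^\sharp:T^*U\to\g$ is a Lie algebroid
morphism. In the notation of \cite{Xu}, equation \eqref{coupling} is
$\frac12[\theta,\theta]=[r,\theta]-\pi^*(dr)$, and \eqref{cdybe} is the generalized
CDYBE $\mathrm{Alt}(\theta^*dr)+\frac12[r,r]=\Omega$. The signs are those for which
the whole system reads $\frac12[\Lambda,\Lambda]=\Omega$ with
$\Lambda=\pi_U+\hat\theta+r$, as in \cite[Theorem 2.8]{Xu} and \cite[\S2]{Alvarez}.
The left sides of \eqref{morphism} and \eqref{coupling} are derivations in
$\varphi$ and $\psi$, so it is enough to test them on local coordinates.

\begin{lem}\label{frame}
Let $E_I$ be finitely many vector fields, not necessarily independent, with
$[E_I,E_J]=C_{IJ}^KE_K$. Let $\pi=\Lambda^{IJ}E_I\otimes E_J$, where
$\Lambda^{IJ}=-\Lambda^{JI}$ are functions. Then
$\Jac(\pi)=Y^{IJK}E_I\otimes E_J\otimes E_K$ with
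\begin{equation}\label{Y}
Y^{IJK}=\sum_{\mathrm{cyc}(I,J,K)}
\big(\Lambda^{IL}E_L\Lambda^{JK}+\Lambda^{IL}\Lambda^{JL'}C_{LL'}^K\big).
\end{equation}
\end{lem}

\begin{proof}
Expand by the Leibniz rule. The terms in which a coefficient is differentiated
give the first summand. Second derivatives of $f_3$ occur only in
$\{f_1,\{f_2,f_3\}\}-\{f_2,\{f_1,f_3\}\}$, where they add up to
$\Lambda^{IL}\Lambda^{JL'}(E_If_1)(E_Jf_2)\,[E_L,E_{L'}]f_3$. This term and its
cyclic permutations give the second summand.
\end{proof}

\subsection{Generalized dynamical $r$-matrices from a cross-section}

A \emph{cross-section} of a $G$-manifold $M$ is a submanifold $U$ such that
$(v,\xi)\mapsto v+\rho(\xi)_x$ is an isomorphism $T_xU\oplus\g\to T_xM$ for every
$x\in U$. A bivector $\pi_M$ on $M$ then has a unique decomposition
\begin{equation}\label{triple}
\pi_M|_U=\pi_U-\rho(\hat\theta)+\rho(r).
\end{equation}
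Here $\pi_U$ is the projection of $\pi_M|_U$ to $\wedge^2TU$ along the orbits. For
invariant $\pi_M$ it is the \emph{induced} bivector: it gives the bracket of
locally invariant functions. The cases $\Omega=0$ and $\Omega=-\frac12\phi$ of the
next statement, with $\phi$ the Cartan $3$-tensor, are \cite[Theorem 2.7]{Xu}.

\begin{thm}\label{slice}
If $\pi_M$ is $G$-invariant and $\Jac(\pi_M)=-\rho(\Omega)$ with
$\Omega\in(\wedge^3\g)^\g$, then $(\pi_U,\theta,r)$ is a generalized dynamical
$r$-matrix with respect to $\Omega$. In particular $\pi_U$ is Poisson.
\end{thm}

\begin{proof}
The map $U\times G\to M$, $(x,y)\mapsto y\cdot x$, is equivariant for left
translations, and its differential at $(x,1)$ is $(v,\xi)\mapsto v-\rho(\xi)_x$.
So it is a local diffeomorphism, and we can pull $\pi_M$ back. Use the frame
$E=(\partial/\partial x^i,\,e_a^L)$, where $x^i$ are coordinates on $U$ and $e_a^L$
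are the left invariant fields. By invariance the coefficients of the pull-back are
functions on $U$, and by \eqref{triple} they are
\[
\Lambda^{ij}=\{x^i,x^j\},\qquad \Lambda^{ia}=-\Lambda^{ai}=X^ax^i,\qquad
\Lambda^{ab}=r^{ab}.
\]
On such functions $\Lambda^{iL}E_L=\{x^i,\cdot\}$ and $\Lambda^{aL}E_L=-X^a$.
Substituting in \eqref{Y}, we see that $Y^{ijk}$ is the Jacobiator of $\pi_U$, that
$Y^{abc}$ is the left side of \eqref{cdybe}, and that
\begin{align*}
Y^{ijc}&=\{x^i,X^cx^j\}-\{x^j,X^cx^i\}-X^c\{x^i,x^j\}+(X^ax^i)(X^bx^j)C_{ab}^c,\\
Y^{ibc}&=\{x^i,r^{bc}\}+[X^b,X^c]x^i+(X^ax^i)\big(C_{ad}^br^{dc}+C_{ad}^cr^{bd}\big)
\end{align*}
are the left sides of \eqref{morphism} and \eqref{coupling}. On the other hand, at
$(x,1)$ the Jacobiator $-\rho(\Omega)$ pulls back to
$\Omega^{abc}e_a^L\otimes e_b^L\otimes e_c^L$. Hence $Y^{abc}=\Omega^{abc}$ and the
other components vanish.
\end{proof}

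\section{Dynamical $r$-matrices and the moduli space of flat connections}

From now on $\g$ has a nondegenerate $\Ad$-invariant symmetric form
$\langle\cdot,\cdot\rangle$, of any signature, by which we identify $\g^*$ with $\g$.
Let $\{e^a\}$ be the basis dual to $\{e_a\}$. The Casimir element and the Cartan
$3$-tensor are
\[
\kappa=\tfrac12\,e_a\otimes e^a,\qquad
\phi(\xi_1,\xi_2,\xi_3)=\tfrac12\langle[\xi_1,\xi_2],\xi_3\rangle .
\]
Fix conjugacy classes $\C_1,\dots,\C_n$, put $m=n+2g$, and let $G$ act by
simultaneous conjugation on
\[
P=\C_1\times\dots\times\C_n\times G^{2g}\subset G^m .
\]
We write a point of $G^m$ as $p=(p_\ell)=(M_1,\dots,M_n,A_1,B_1,\dots,A_g,B_g)$.

\subsection{The Fock--Rosly bivector}

Each factor $\ell$ stands for a loop, with an initial end $\ell^-$ and a final end
$\ell^+$. We number the ends from $1$ to $2m$, so that $(\ell^-,\ell^+)$ is
$(2k-1,2k)$ for $M_k$, $(2n+4k-3,2n+4k-1)$ for $A_k$, and $(2n+4k-2,2n+4k)$ for
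$B_k$. Define $\nabla_{\ell^-}(\xi)=\xi^L$ and $\nabla_{\ell^+}(\xi)=-\xi^R$, the
left and right invariant fields being taken on the factor $\ell$. The $\nabla_i$
are commuting actions of $\g$, and $\sum_i\nabla_i=\rho$. For a covector
$\alpha\in T_p^*G^m$ define $\alpha_i\in\g$ by
$\langle\alpha_i,\xi\rangle=\alpha(\nabla_i(\xi))$. Then
\begin{equation}\label{ends}
\alpha_{\ell^+}=-\Ad_{p_\ell}\alpha_{\ell^-},\qquad
\alpha(\rho(\xi))=\Big\langle\sum_i\alpha_i,\xi\Big\rangle .
\end{equation}
The Fock--Rosly bivector \cite{FR} of $R\in\g\otimes\g$ is
\[
B_R=B_R^{n,g}=R^{ab}\Big(\tfrac12\sum_i\nabla_i(e_a)\wedge\nabla_i(e_b)
 +\sum_{i<j}\nabla_i(e_a)\wedge\nabla_j(e_b)\Big).
\]
It is linear in $R$, and it is unchanged if all $\nabla_i$ are replaced by their
negatives, which are the operators used in \cite{Xu}. For skew $r$ and for $\kappa$
it becomes
\begin{equation}\label{B}
B_r=\rho(r),\qquad
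B_\kappa(\alpha,\beta)=\tfrac12\sum_{i,j}\eps_{ij}\langle\alpha_i,\beta_j\rangle .
\end{equation}

\begin{pro}\label{quasi}
$B_\kappa$ is invariant and tangent to $P$, and $\Jac(B_\kappa)=\frac12\rho(\phi)$,
both on $G^m$ and on $P$.
\end{pro}

\begin{proof}
Invariance follows from that of the form. The conormal space of $P$ is spanned by
covectors $\alpha$ on a single factor $M_k$ with $\alpha_{2k-1}=-\alpha_{2k}=:\xi$.
By \eqref{ends} we have $\Ad_{M_k}\xi=\xi$, and so
\[
2B_\kappa(\alpha,\beta)=\langle\xi,\beta_{2k-1}+\beta_{2k}\rangle
=\langle\xi,(1-\Ad_{M_k})\beta_{2k-1}\rangle=0 .
\]
Thus $B_\kappa$ is tangent to $P$, and it remains to find its Jacobiator on $G^m$.
Apply Lemma \ref{frame} to the fields $\nabla_i(e_a)$. The coefficients are constant,
so only the second summand of \eqref{Y} remains:
\[
\Jac(B_\kappa)(\alpha,\beta,\gamma)=\tfrac14\sum_{i,j,k}
(\eps_{ik}\eps_{jk}+\eps_{ji}\eps_{ki}+\eps_{kj}\eps_{ij})
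\langle[\alpha_i,\beta_j],\gamma_k\rangle .
\]
The three products of signs are $1,1,-1$ in some order if $i,j,k$ are distinct, and
$1,0,0$ if exactly two of them agree. This is \eqref{signs}. Hence the right side is
\[
\tfrac14\sum_{i,j,k}\langle[\alpha_i,\beta_j],\gamma_k\rangle
-\tfrac14\sum_i\langle[\alpha_i,\beta_i],\gamma_i\rangle .
\]
By \eqref{ends}, the first term is $\frac12\rho(\phi)(\alpha,\beta,\gamma)$, and in
the second the two ends of each loop cancel.
\end{proof}

\subsection{The Atiyah--Bott form}

Build the oriented surface $\Sigma=\Sigma_{g,n}$ as follows. Take a disc $\Delta$
with $2m$ disjoint boundary arcs, numbered in the positive direction, and for each
$\ell$ join the arcs $\ell^-$ and $\ell^+$ by an untwisted band. Close up the $n$
boundary circles enclosed by the bands $M_k$ with punctured discs, and the
remaining circle with a disc. The holonomy around this last circle is
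\[
\Phi(p)=(B_gA_g^{-1}B_g^{-1}A_g)\cdots(B_1A_1^{-1}B_1^{-1}A_1)\,M_n\cdots M_1 ,
\qquad \Phi:P\to G,
\]
and the moduli space is $\Phi^{-1}(1)/G$. A point $p\in\Phi^{-1}(1)$ defines a flat
adjoint bundle $V$ on $\Sigma$, trivialized over $\Delta$, with parallel transport
$\Ad_{p_\ell}$ from $\ell^-$ to $\ell^+$. Over the band $\ell$ we trivialize $V$ by
transport from $\ell^-$.

We recall the usual description of the moduli space at $p$ \cite{Gold,GHJW}. Its
tangent space $\ker d_p\Phi/\rho(\g)$ is the image of $H^1_c(\Sigma;V)$ in
$H^1(\Sigma;V)$. Each class is represented by a closed compactly supported
$1$-form $\eta$ which vanishes on $\Delta$, and it corresponds to the variation
$\delta p_\ell=p_\ell\int_\ell\eta$, the integral being taken along the band. The
cokernel of $d_p\Phi$ is $H_c^2(\Sigma;V)\cong H^0(\Sigma;V)^*$, so $\Phi$ is a
submersion at $p$ if $p$ has discrete stabilizer. The \emph{Atiyah--Bott form} is
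defined, on any compactly supported representatives, by
\[
\omega(\eta,\eta')=\int_\Sigma\langle\eta\wedge\eta'\rangle .
\]

\begin{pro}\label{stokes}
Let $p\in\Phi^{-1}(1)$. To each $\alpha\in T_p^*G^m$ which annihilates $\rho(\g)$ one
can assign a tangent vector $\eta_\alpha$ of the moduli space so that
\[
\omega(\eta,\eta_\alpha)=\alpha(\eta)\ \text{ for all tangent vectors }\eta,
\qquad \omega(\eta_\alpha,\eta_\beta)=B_\kappa(\alpha,\beta).
\]
\end{pro}

\begin{proof}
On the band $\ell$ take oriented coordinates $(s,t)\in[0,1]^2$, with $s=0$ on
$\ell^-$ and $s=1$ on $\ell^+$, and extend them slightly into $\Delta$. Along
$\partial\Delta$, the coordinate $t$ increases on $\ell^-$ and decreases on $\ell^+$.
Fix a smooth function $\chi(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$, and put
$\chi_{\ell^-}=\chi$ and $\chi_{\ell^+}=1-\chi$. Then $\chi_j$ goes from $0$ to $1$
along the $j$-th arc. Since $\sum_j\alpha_j=0$, there is a smooth
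$u_\alpha:\Delta\to\g$ which is locally constant near the gaps between the arcs and
satisfies
\[
u_\alpha=\alpha_1+\dots+\alpha_{j-1}+\chi_j\,\alpha_j
\qquad\text{near the $j$-th arc.}
\]
Define $\eta_\alpha$ to be $du_\alpha$ on $\Delta$, $\alpha_{\ell^-}\,d\chi$ on the band
$\ell$, and $0$ elsewhere. The pieces match at $\ell^-$ by definition and at $\ell^+$
by \eqref{ends}. So $\eta_\alpha$ is a closed compactly supported $V$-valued form.

If $\eta$ is closed and vanishes on $\Delta$, its integral along a line $t=\mathrm{const}$
of a band does not depend on $t$. Only the bands contribute to
$\omega(\eta,\eta_\alpha)$, and they give
$\sum_\ell\langle\int_\ell\eta,\alpha_{\ell^-}\rangle=\alpha(\eta)$.

Only the disc contributes to $\omega(\eta_\alpha,\eta_\beta)$, because
$d\chi\wedge d\chi=0$. By Stokes' theorem and $\int\chi_j\,d\chi_j=\frac12$,
\[
\omega(\eta_\alpha,\eta_\beta)=\int_{\partial\Delta}\langle u_\alpha,du_\beta\rangle
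=\sum_j\langle\alpha_1+\dots+\alpha_{j-1}+\tfrac12\alpha_j,\beta_j\rangle
=\tfrac12\sum_{i,j}(\eps_{ij}+1)\langle\alpha_i,\beta_j\rangle .
\]
As $\sum_i\alpha_i=0$, this is $B_\kappa(\alpha,\beta)$.
\end{proof}

\subsection{Gauge fixing at two punctures}

Let $n\ge2$ and write $P=M\times N$, with $M=\C_1\times\C_2$ and
$N=\C_3\times\dots\times\C_n\times G^{2g}$. Let $U$ be any cross-section of $M$, and let
$(\pi_U,\theta,r)$ be the triple \eqref{triple} of $B_\kappa^{2,0}$, which is the
bivector called $\pi_{G^2}$ in \cite{Xu}. Then $U\times N$ is a cross-section of $P$.
Let $\pi_\red$ be the bivector induced on it by $B_\kappa^{n,g}$.

\begin{thm}[{\cite[Theorem 3.4]{Xu}}]\label{main}\leavevmode
\begin{itemize}
\item[(a)] $(\pi_U,\theta,r)$ is a generalized dynamical $r$-matrix with respect to
$-\frac12\phi$.
\item[(b)] $\pi_\red$ is Poisson and equals
$\pi_U+\rho_N(\hat\theta)+B^{n-2,g}_{r+\kappa}$. That is, for $f,h\in C^\infty(N)$ and
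$\varphi,\psi\in C^\infty(U)$,
\[
\{f,h\}=B^{n-2,g}_{r+\kappa}(df,dh),\quad
\{f,\varphi\}=\rho_N(\hat\theta)(df,d\varphi),\quad
\{\varphi,\psi\}=\pi_U(d\varphi,d\psi).
\]
\item[(c)] The part $Z=(U\times N)\cap\Phi^{-1}(1)$ of the cross-section which represents
flat connections on $\Sigma_{g,n}$ is a Poisson submanifold, and on it $\pi_\red$ is the
inverse of the Atiyah--Bott form.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{quasi}, Theorem \ref{slice} applies with $\Omega=-\frac12\phi$ to
$U\subset M$ and to $U\times N\subset P$. This proves (a) and shows that $\pi_\red$ is
Poisson.

The four ends of $M_1$ and $M_2$ precede all the others, so along $U\times N$
\[
B_\kappa^{n,g}=\big(\pi_U-\rho_M(\hat\theta)+\rho_M(r)\big)+B_\kappa^{n-2,g}
 +\tfrac12\rho_M(e_a)\wedge\rho_N(e^a).
\]
Projection along the orbits fixes $TU\oplus TN$ and sends $\rho_M(\xi)$ to
$-\rho_N(\xi)$. It kills the last term, because $\kappa$ is symmetric. What is left is
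$\pi_U+\rho_N(\hat\theta)+\rho_N(r)+B_\kappa^{n-2,g}$, and $\rho_N(r)=B_r^{n-2,g}$ by
\eqref{B}. This proves (b).

A point $p\in Z$ has discrete stabilizer, and $\Phi$ is constant on its orbit. So
$\Phi|_{U\times N}$ is a submersion at $p$, and $Z$ is a submanifold with
$T_pZ\cong\ker d_p\Phi/\rho(\g)$. Extend any two covectors of $U\times N$ at $p$ to
covectors $\alpha,\beta\in T_p^*G^m$ which annihilate $\rho(\g)$. By Proposition
\ref{stokes},
\[
\pi_\red(\alpha,\beta)=B_\kappa(\alpha,\beta)=\omega(\eta_\alpha,\eta_\beta)
=\beta(\eta_\alpha).
\]
Hence $\pi_\red(\alpha,\cdot)=\eta_\alpha$. This vector lies in $T_pZ$ and satisfies
$\omega(\cdot,\eta_\alpha)=\alpha|_{T_pZ}$, which proves (c).
\end{proof}

\begin{rmk}
In general $Z$ is a local model of the moduli space, in the orbifold sense. If $U$
meets each orbit at most once and its points have central stabilizers, then $Z$ is
isomorphic to the open set of classes with $(M_1,M_2)\in G\cdot U$.

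The condition $\Phi=1$ belongs to the reduction meant in \cite{Xu}, since
$\dim(U\times N)$ exceeds the dimension of the moduli space by $\dim G$. The rest of
$U\times N$ has a similar meaning. The forms $\eta_\alpha$ vanish on the last disc of
$\Sigma$, so we may puncture that disc too and replace $1$ by any conjugacy class. The
same proof then shows that, at every point of $U\times N$, $\pi_\red$ inverts the
Atiyah--Bott form of the corresponding moduli space for $\Sigma_{g,n+1}$.

No compactness was assumed, so the case $G=\mathrm{ISO}(2,1)$ of \cite{MS} is included.
\end{rmk}

\begin{ex}
We check the normalizations on the example of \cite[Section 2.2]{Xu}, with a more
symmetric cross-section. Let $G=\mathrm{SU}(2)$, with an orthonormal basis such that
$[e_1,e_2]=e_3$ and cyclically. Let $\C_1=\C_2$ be the traceless class, viewed as the
unit sphere in $\g$. On it $\Ad_p^2=1$, so $\sum_ae_a^R\wedge e_a^L=0$. If
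$\rho_1,\rho_2$ are the actions on the two factors and $\nu=\rho_1-\rho_2$, this leaves
$B_\kappa^{2,0}=\frac14\sum_a\nu(e_a)\wedge\rho(e_a)$. Let $U$ consist of the pairs
$\big((\cos\tau,\sin\tau,0),(\cos\tau,-\sin\tau,0)\big)$ with $0<\tau<\pi/2$. Along $U$,
\[
\nu(e_1)=-\tan\tau\,\rho(e_2),\qquad \nu(e_2)=-\cot\tau\,\rho(e_1),\qquad
\nu(e_3)=-\partial_\tau .
\]
Therefore $\pi_U=0$, $\theta=\frac14\partial_\tau\otimes e_3$ and
$r=-\frac12\cot(2\tau)\,e_1\wedge e_2$. Equation \eqref{cdybe} becomes
$-\frac14\partial_\tau r^{12}+(r^{12})^2=-\frac14$, which holds.
\end{ex}

\end{document}
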